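\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathcal P}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Proof that the Sign Mechanism is Optimal\\
for a Gaussian Mean under Local Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalinin and Steinberger showed that, for $\epsilon\le1.04$, no $\epsilon$-locally
differentially private mechanism retains more Fisher information about the mean of
$X\sim N(\theta,1)$ than randomized response applied to the sign of $X-\theta$. We give a
short, self-contained proof, valid in the slightly larger range
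$\epsilon\le\log3\approx1.0986$. We show that the posterior means of $X-\theta$ and
$|X-\theta|$ always form a point on or above a fixed parabola, and then take expectations.
There is no discretization, no reduction to extremal mechanisms and no polynomial
optimization. The key estimate uses only the symmetry of the normal distribution, the
maximum of its density and the inequality $\pi\ge3$.
\end{abstract}

\section{Introduction}

Suppose that a data holder observes $X\sim P_\theta=N(\theta,1)$ and releases only a
randomized report $Z$, from which we wish to learn about $\theta$. Write
$\P=\{P_\theta:\theta\in\R\}$. Given $X=x$, the report is drawn from $Q(\cdot|x)$, where
$Q$ is a Markov kernel from $\R$ to some measurable space $(\mathcal Z,\mathcal G)$. The
mechanism $Q$ is $\epsilon$-locally differentially private if
\begin{equation}\label{eq:LDP}
Q(A|x)\le e^\epsilon Q(A|x')\qquad\text{for all }x,x'\in\R,\ A\in\mathcal G.
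\end{equation}
Let $\mathcal Q_\epsilon$ be the collection of these mechanisms, with no restriction on the
output space. If $q_\theta$ is a density of the law $QP_\theta$ of $Z$, the Fisher
information in the report is
\[
I_\theta(Q\P)=\E\Big[\Big(\frac{\partial}{\partial\theta}\log q_\theta(Z)\Big)^2\Big].
\]
The reciprocal of its supremum over $\mathcal Q_\epsilon$ is the best asymptotic variance
of a regular locally private estimator \citep{Steinberger24}, so one would like to know
which $Q$ makes it largest.

The \textbf{sign mechanism} $Q^{\sgn}_{\theta,\epsilon}\in\mathcal Q_\epsilon$ reports
$\sgn(X-\theta)$ with probability $e^\epsilon/(1+e^\epsilon)$ and the opposite sign
otherwise, where $\sgn(0):=1$. It is an instance of the randomized response of
\citet{Warner65}. \citet[Theorem~1]{KS25} proved the following for $\epsilon\le1.04$.

\begin{theorem}\label{thm:main}
Let $0\le\epsilon\le\log3$. Every $\theta\in\R$ and every $Q\in\mathcal Q_\epsilon$ satisfy
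\[
I_\theta(Q\P)\le I_\theta(Q^{\sgn}_{\theta,\epsilon}\P)
=\frac2\pi\Big(\frac{e^\epsilon-1}{e^\epsilon+1}\Big)^2.
\]
\end{theorem}

Our contribution is a simpler proof. We derive the bound from a quadratic inequality
between two posterior means, which describes the region above a parabola. This region is an
intersection of half-planes, and privacy confines the posterior means to each half-plane by
an elementary first-moment estimate. The complete argument is in
Subsection~\ref{sec:proof} and relies on no result from the privacy literature.

The sign mechanism depends on $\theta$. \citet[Theorem~2]{KS25} deal with this by a
two-stage estimator whose asymptotic variance is
$1/I_\theta(Q^{\sgn}_{\theta,\epsilon}\P)$. They restrict $\epsilon$ only to identify this
variance as the optimal one, so by Theorem~\ref{thm:main} their estimator is efficient for
all $0<\epsilon\le\log3$.

\subsection{Related Literature}

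\citet{Barnes20} give upper bounds on the Fisher information of private reports.
\citet{Kairouz16} reduce the design of mechanisms on $k$ input symbols to a linear program
in $2^k$ variables, and \citet{Steinberger24} applies this to continuous models through
quantization. \citet{AG25,AG26} develop extremal mechanisms on continuous spaces. They
obtain the existence of a maximizer, matching bounds as $\epsilon\to0$, and a closed form
under a symmetry assumption on the maximizer. For testing two hypotheses on a finite
alphabet, \citet{Ghazi26} show that it is optimal to apply randomized response to a
partition ordered by the likelihood ratio.

The only earlier proof of exact optimality in the Gaussian model that we know of is that of
\citet{KS25}. It combines the quantization lemmas of \citet{Steinberger24} with the linear
program of \citet{Kairouz16} and proposes a dual solution. Feasibility of that solution
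takes four further lemmas. Two of them are polynomial inequalities in three variables,
settled by examining critical points and boundary cases. The argument reaches
$\epsilon\le\log\frac{1+12\pi}{1+4\pi}\approx1.048$.

We keep two ideas from that proof. The majorant $2H-1$ in \eqref{eq:parabola} below is the
continuous form of their dual solution, and our bound \eqref{eq:small} plays the role of
their Lemma~2. The hypothesis of our Lemma~\ref{lem:privacy} is equivalent to the dual
feasibility condition used by \citet[Proposition~5.4]{Park26}, who also work directly on a
continuous domain, for the different problem of unbiased estimation from bounded data.
Reading privacy as a constraint on posterior distributions is likewise an established idea
\citep[see][]{Schmutte22}. What is new here is the verification of the majorant: the
linearization \eqref{eq:linear} and Lemma~\ref{lem:gauss} replace the polynomial analysis.

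\section{Proof of main results}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For $\epsilon=0$ the law of the report does not depend on $\theta$ and there is nothing to
prove. Fix $0<\epsilon\le\log3$, $\theta\in\R$ and $Q\in\mathcal Q_\epsilon$. Let
$X\sim P_\theta$, let $Z$ be its report, and put
\[
t:=\frac{e^\epsilon-1}{e^\epsilon+1}\in\Big(0,\frac12\Big],\qquad
W:=X-\theta,\qquad V:=\sqrt{\frac\pi2}\,W,\qquad Y:=|V|.
\]
Then $V$ is symmetric, $\E Y=1$, and $Y$ has density $\frac2\pi e^{-y^2/\pi}\le\frac23$ on
$[0,\infty)$. We write $u_\pm:=\max\{\pm u,0\}$.

\subsubsection{Evaluating the objective function}

We first recall why the score of $Z$ is $\E[W|Z]$. With $R_h:=e^{hW-h^2/2}$ we have
\[
QP_{\theta+h}(A)=\E[R_h\,Q(A|X)]=\E[R_h\mathbf 1_A(Z)],\qquad A\in\mathcal G.
\]
Thus $\E[R_h|Z=z]$, computed from a regular conditional distribution of the real variable
$W$, is a density of $QP_{\theta+h}$ with respect to $QP_\theta$. At $h=0$ it equals $1$
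and has derivative $\E[W|Z=z]$ for almost every $z$. Differentiation under the integral is
allowed because, for $|h|\le1$, $|\partial_hR_h|$ is bounded by the square integrable
variable $(1+|W|)e^{|W|}$. Therefore
\begin{equation}\label{eq:FI}
I_\theta(Q\P)=\frac2\pi t^2\,\E[S^2],\qquad\text{where }S:=\frac1t\,\E[V|Z].
\end{equation}

Under the sign mechanism, $Z$ is uniform on $\{-1,1\}$ and $\E[Z|X]=t\sgn(V)$. From
$\E V=0$ and $\E[VZ]=t\,\E Y=t$ we get $\E[V|Z]=tZ$, so that $S^2=1$. This is the equality
in Theorem~\ref{thm:main}. It remains to show that $\E[S^2]\le1$ for arbitrary
$Q\in\mathcal Q_\epsilon$.

\subsubsection{Reduction to linear inequalities}

Let $H:=\E[Y|Z]$. Since $\E H=1$, it suffices to prove
\begin{equation}\label{eq:parabola}
S^2\le2H-1\qquad\text{almost surely.}
\end{equation}
We will show that for each pair $(c,s)\in\R^2$ with $c^2+s^2=1$,
\begin{equation}\label{eq:linear}
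cS+s(H-1)\le H\qquad\text{almost surely.}
\end{equation}
Taking the supremum over a countable dense set of such pairs gives
$\sqrt{S^2+(H-1)^2}\le H$, and squaring gives \eqref{eq:parabola}. Geometrically, we have
described a parabola by its focus $(0,1)$ and its directrix $H=0$.

Fix $(c,s)$. Inequality \eqref{eq:linear} says that $\E[L|Z]\ge0$ almost surely, where
\begin{equation}\label{eq:L}
L:=Y-s(Y-1)-\frac ct\,V.
\end{equation}

\subsubsection{Using the privacy constraint}

The mechanism enters only through the following observation.

\begin{lemma}\label{lem:privacy}
If $L$ is any integrable function of $X$ with $t\,\E|L|\le\E L$, then $\E[L|Z]\ge0$ almost
surely.
\end{lemma}

\begin{proof}
Let $A\in\mathcal G$ and $m:=\inf_xQ(A|x)$. By \eqref{eq:LDP},
$m\le Q(A|X)\le e^\epsilon m$. Hence
\[
\E[L\mathbf 1_A(Z)]=\E[L\,Q(A|X)]\ge m\big(\E L_+-e^\epsilon\,\E L_-\big)
=m\,\frac{e^\epsilon+1}2\big(\E L-t\,\E|L|\big)\ge0.
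\]
As $A$ is arbitrary, the claim follows.
\end{proof}

The variable in \eqref{eq:L} has $\E L=1$, so we need $t\,\E|L|\le1$. Given $Y$, the
variable $V$ equals $Y$ or $-Y$ with equal probability, and
$\frac12(|u+v|+|u-v|)=\max\{|u|,|v|\}$. Thus
\begin{equation}\label{eq:average}
t\,\E|L|=\E\max\big\{|c|Y,\ t\,|Y-s(Y-1)|\big\}
\le\frac12+\frac12\,\E\max\big\{|c|Y,\ |s|\,|Y-1|\big\}.
\end{equation}
For the inequality, bound the first entry of the maximum by $\frac12(Y+|c|Y)$, bound the
second by $\frac12(Y+|s|\,|Y-1|)$ using $t\le\frac12$, and recall that $\E Y=1$.

\subsubsection{Bounding a Gaussian expectation}

The last expectation in \eqref{eq:average} involves neither $Q$ nor $\epsilon$.

\begin{lemma}\label{lem:gauss}
If $c,s\ge0$ and $c^2+s^2=1$, then $\E\max\{cY,\ s|Y-1|\}\le1$.
\end{lemma}

\begin{proof}
For every $y\ge0$,
\begin{equation}\label{eq:pointwise}
\max\{cy,\ s|y-1|\}\le cy+(s-y)_++(1-c)(y-1)_+.
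\end{equation}
Indeed, for $y\le1$ we have $s(1-y)\le cy+(s-y)$ because $c+s\ge1$, and for $y\ge1$ we have
$s(y-1)\le y-1\le cy+(1-c)(y-1)$. Since the density of $Y$ is at most $\frac23$,
\begin{equation}\label{eq:small}
\E(u-Y)_+\le\frac23\int_0^u(u-y)\,dy=\frac{u^2}3,\qquad u\ge0.
\end{equation}
Moreover, $\E Y=1$ gives $\E(Y-1)_+=\E(1-Y)_+\le\frac13$. Taking expectations in
\eqref{eq:pointwise} and using $s^2=(1+c)(1-c)\le2(1-c)$, we find
\[
\E\max\{cY,\ s|Y-1|\}\le c+\frac{s^2}3+\frac{1-c}3\le1.\qedhere
\]
\end{proof}

By \eqref{eq:average} and Lemma~\ref{lem:gauss}, applied to $|c|$ and $|s|$, we have
$t\,\E|L|\le1=\E L$. Lemma~\ref{lem:privacy} now yields \eqref{eq:linear}, hence
\eqref{eq:parabola}, hence $\E[S^2]\le1$. In view of \eqref{eq:FI}, this proves
Theorem~\ref{thm:main}.\hfill$\square$

\subsection{General variance and other symmetric scores}

Because so little about the normal distribution was used, the same proof covers other
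models.

\begin{theorem}\label{thm:general}
Let $\P'$ be a one-parameter model on $\R$ that is differentiable in quadratic mean at
$\theta$. Let $W$ be the score of one observation at $\theta$ and put $a:=\E|W|$. Suppose
that $W$ has an even Lebesgue density bounded by $1/(3a)$. Then, for $0<\epsilon\le\log3$,
\[
\max_{Q\in\mathcal Q_\epsilon}I_\theta(Q\P')
=a^2\Big(\frac{e^\epsilon-1}{e^\epsilon+1}\Big)^2,
\]
and randomized response applied to $\sgn(W)$ attains the maximum.
\end{theorem}

\begin{proof}
The model $Q\P'$ is again differentiable in quadratic mean at $\theta$, with score
$\E[W|Z]$ \citep[Lemma~3.1]{Steinberger24}. So \eqref{eq:FI} holds with $V:=W/a$ and with
$a^2$ in place of $2/\pi$. The variable $V$ is symmetric, and $Y:=|V|$ has mean $1$ and a
density bounded by $\frac23$. Nothing else about the model was used after \eqref{eq:FI}.
\end{proof}

For $N(\theta,\sigma^2)$ with known $\sigma^2$, we have $a^2=2/(\pi\sigma^2)$ and the
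density of the score is at most $1/(\pi a)$. This recovers the bound in Theorem~3 of
\citet{KS25}. In the standard logistic location model the score is uniform on $[-1,1]$, and
Theorem~\ref{thm:general} applies with $a^2=\frac14$.

\section{Discussion}

The optimality of the sign mechanism comes from a constraint that holds report by report.
For $\epsilon\le\log3$, every private mechanism places $(S,H)$ on or above the parabola
$S^2=2H-1$, while the mean of $H$ is always $1$. The sign mechanism uses only the points
$(\pm1,1)$, which lie on the parabola, and so it attains the bound.

The restriction on $\epsilon$ was used once, in \eqref{eq:average}. We do not claim that
$\log3$ is the largest possible threshold. The proof applies to any $\epsilon$ for which
the first expectation of a maximum in \eqref{eq:average} is at most $1$ on the whole unit
circle. Some restriction is necessary, since the sign mechanism never retains more than a
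fraction $2/\pi$ of the non-private information, whereas suitable mechanisms recover all of
it as $\epsilon\to\infty$ \citep{AG26}.

\end{document}
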